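\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}

\title[The fourth variation of area in electrostatic systems]{The fourth variation of area and the rigidity\\ of three-dimensional electrostatic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
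Farias proved that a three-dimensional electrostatic system containing a locally area-minimizing surface is the de Sitter system if the surface has boundary on the horizons, and belongs to an explicit list of systems of product type if the surface is closed. We give a shorter proof of both theorems, under the same hypotheses, which uses neither the area-decreasing flow nor a local splitting theorem. If the surface is pushed along its normal geodesics by $t$ times the potential, its area drops, to leading order, by $t^4$ times the integral of a sum of two squares. When the squares vanish, the surface carries the Cauchy data of a model, and these data determine the universal covering.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M^3,g)$ be a connected, orientable, complete Riemannian manifold, possibly with boundary, $V\ge0$ a smooth function with $V^{-1}(0)=\partial M$, and $E$ a smooth vector field. One calls $(M,g,V,E)$ an \emph{electrostatic system} with cosmological constant $\Lambda\in\R$ if
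\begin{equation}\label{eq:system}
\left\{\begin{aligned}
\Hess_gV&=V\bigl({\Ric}-\Lambda g+2E^\flat\otimes E^\flat-|E|^2g\bigr),\\
\Delta_gV&=(|E|^2-\Lambda)V,\\
\dv_gE&=0,\qquad d(VE^\flat)=0 .
\end{aligned}\right.
\end{equation}
These are the static Einstein--Maxwell equations, and the components of $\partial M$ are the \emph{horizons}. An \emph{isomorphism} of systems is an isometry which matches $V$ and $E$. In naming a system we ignore positive constant factors in $V$.

Ambrozio \cite{Amb17}, in vacuum, and Cruz, Lima and Sousa \cite{CLS24} described such systems near a locally area-minimizing surface. Farias \cite{Far26} turned this description into two global rigidity theorems, from which he deduced results on the topology, area and charge of horizons. The purpose of this paper is to prove these two theorems more simply.

\subsection{Rigidity and classification}

The following are Theorems~1 and~2 of \cite{Far26}. The terms concerning surfaces are explained in Definition~\ref{def:lam}, and the models in Section~\ref{sec:models}. Nothing is assumed about the compactness of $M$, the sign of $\Lambda$ or the size of $E$.

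\begin{thmx}[Surfaces with boundary]\label{thm:A}
Suppose that an electrostatic system contains a compact, connected, orientable, almost properly embedded, locally area-minimizing surface $\Sigma$ with $\partial\Sigma\neq\emptyset$. Then it is the de Sitter system, and $\Sigma$ is a totally geodesic hemisphere.
\end{thmx}

\begin{thmx}[Closed surfaces]\label{thm:B}
Suppose that the interior of an electrostatic system contains a closed, embedded, locally area-minimizing surface $\Sigma$, orientable or not. If the scalar curvature $R_g$ is positive at some point of $\Sigma$, as it must be when $\Lambda>0$, the system is one of the models \textup{(i)--(viii)}. Otherwise it is one of the models \textup{(i$'$)--(iv$'$), (vi$'$), (viii$'$)}.
\end{thmx}

\subsection{The fourth variation}

Both theorems come from one formula. For a surface $\Sigma$ with unit normal $N$ and induced metric $h$, we write throughout
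\[
u=V|_\Sigma,\qquad f=\langle E,N\rangle,\qquad B=2\Hess_hu-(\Delta_hu)\,h .
\]

\begin{thmx}[Fourth variation]\label{thm:C}
Let $\Sigma$ be a connected, two-sided, almost properly embedded, stable minimal surface in an electrostatic system, possibly with $\partial\Sigma=\emptyset$. Let $\Sigma_t$ be its image under $F_t(x)=\exp_x\bigl(t\,u(x)N(x)\bigr)$. Then
\begin{equation}\label{eq:fourth}
|\Sigma_t|=|\Sigma|-\frac{t^4}{12}\int_\Sigma\Bigl(u^2|B|^2+2\,|\nabla(u^2f)|^2\Bigr)+O(t^5).
\end{equation}
\end{thmx}

The proof needs no computation with fourth derivatives. It compares the first variations of two functionals, the area and the weighted total mean curvature $\int VH$.

\subsection{Relation to previous work}

The proofs in \cite{Far26} rest on the normal flow with speed $V$, whose use in static manifolds goes back to Galloway \cite{Gal93}. That flow is first constructed up to the horizons as a Hamiltonian flow, and the local splitting theorem \cite[Proposition~14]{Amb17}, \cite[Proposition~7]{CLS24} is then applied to it. For Theorem~\ref{thm:A}, one goes on to show that the leaves are hemispheres, solves a nonlinear ordinary differential equation for the potential, and invokes Reilly's theorem. For Theorem~\ref{thm:B}, a separate argument shows that the normal exponential map is a covering. We use none of these steps: \eqref{eq:fourth} gives equations on $\Sigma$ itself, and a single uniqueness statement, Proposition~\ref{prop:cauchy}, passes from $\Sigma$ to $M$ in both cases.

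To our knowledge, formula \eqref{eq:fourth} and this way of using it are new. The other ingredients are not, and we include their short proofs. Lemma~\ref{lem:basic}(i) is the identity behind the flow in \cite{Amb17,CLS24}, and the functional $\int VH$ is familiar from Minkowski-type inequalities \cite{BHW16}. Lemma~\ref{lem:stable} is \cite[Lemma~5.2]{Far26}; see also \cite{HMM18}. The conclusion of Proposition~\ref{prop:data} is part of the local splitting theorem; compare \cite[Proposition~25]{Amb17}. Proposition~\ref{prop:cauchy} combines the analyticity of static solutions \cite{MzH70,Tod07} with the continuation of local isometries \cite{Mye35}, and has a well-known counterpart for Einstein metrics \cite{AH08}. From \cite{Far26} we keep the use of analyticity, the observation that $V$ detects when a geodesic reaches a horizon, and the enumeration of the quotients by their action on an interval.

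\subsection{Strategy and organization}

Section~\ref{sec:general} contains the identities we need and the uniqueness statement. Sections~\ref{sec:surfaces} and~\ref{sec:models} introduce the surfaces and the models. Theorem~\ref{thm:C} is proved in Section~\ref{sec:fourth}, and Theorems~\ref{thm:A} and~\ref{thm:B} in Section~\ref{sec:proofs}. Section~\ref{sec:final} comments on the hypotheses. Beyond textbook Riemannian geometry, we quote only harmonic coordinates, Morrey's analyticity theorem and the Kazdan--Warner identity, each stated where it is used.

\section{Electrostatic systems: general properties}\label{sec:general}

\subsection{Conventions}

For a surface with unit normal $N$, let $A(X,Y)=\langle\nabla_XN,Y\rangle$, $H=\operatorname{tr}A$ and $L=\Delta_h+|A|^2+\Ric(N,N)$. We denote by $K$ the Gaussian curvature, by $E^\top$ the tangential part of $E$, and by $R_N$ the tangential tensor $\langle R(\cdot,N)N,\cdot\rangle$, whose trace is $\Ric(N,N)$. We put
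\[
W=|A|^2+2|E^\top|^2 .
\]
Thus $W\equiv0$ means that the surface is totally geodesic and $E=fN$ along it.

\subsection{Basic identities}

\begin{lemma}\label{lem:basic}
On a connected two-sided surface in $\inte M$ the following hold.
\begin{enumerate}
\item[(i)] $LV=WV-H\,N(V)$.
\item[(ii)] If $W\equiv0$, then $N(V)$ is a constant $c$, and
\begin{equation}\label{eq:gauss}
\Delta_hu=(K-\Lambda-f^2)u,\qquad \Hess_hu+uR_N=B .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:system},
\[
\Delta_hu+H\,N(V)=\Delta_gV-\Hess_gV(N,N)=\bigl(2|E^\top|^2-\Ric(N,N)\bigr)V .
\]

(ii) For tangent $X$, we have $X(N(V))=\Hess_gV(X,N)=V\Ric(X,N)$, which vanishes by the Codazzi equation. By the Gauss equation the tangential part of $\Ric$ is $R_N+Kh$, so \eqref{eq:system} gives
\[
\Hess_hu=uR_N+(K-\Lambda-f^2)u\,h .
\]
Since $u\operatorname{tr}R_N=-\Delta_hu$ by (i), the trace of this equation is the first identity in \eqref{eq:gauss}. Substituting it back gives the second.
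\end{proof}

\subsection{Uniqueness from Cauchy data}

The \emph{Cauchy data} of a surface with $W\equiv0$ are $(h,u,N(V),f)$.

\begin{proposition}\label{prop:cauchy}
Let $M_1,M_2$ be simply connected electrostatic systems with the same $\Lambda$, and let $P_i\subset\inte M_i$ be surfaces, however small, with $W\equiv0$. If a diffeomorphism $P_1\to P_2$ matches their Cauchy data, then its germ at any point extends to an isomorphism $M_1\to M_2$.
\end{proposition}

\begin{proof}
\emph{Analyticity.} Near an interior point write $VE^\flat=d\psi$, so that $\dv E=0$ becomes $\Delta_g\psi=V^{-1}\langle\nabla V,\nabla\psi\rangle$. In harmonic coordinates, $\Delta_g=g^{kl}\partial_k\partial_l$, and $\Ric_{ij}+\frac12g^{kl}\partial_k\partial_lg_{ij}$ is an analytic function of $g$ and $\partial g$ \cite{DK81}. So $(g_{ij},V,\psi)$ solves a second-order system whose principal symbol is triangular, with non-zero multiples of $|\xi|^2$ on the diagonal. Morrey's theorem \cite{Mor58} says that smooth solutions of a system which is analytic in all its arguments, and has invertible symbol for $\xi\ne0$, are analytic. Hence $g$, $V$ and $E$ are analytic in harmonic charts. By the same theorem harmonic functions are analytic, so these charts form an analytic atlas of the interior.

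\emph{Local extension.} Near the given point, $P_i$ is the exponential image of a plane. Normal coordinates $x^1,x^2$ on $P_i$, chosen to correspond, and the signed distance $s$ to $P_i$ therefore form an analytic chart, in which $g=ds^2+h_s$. There the tangential part of $\Ric$ is $-\frac12\partial_s^2h_s$ plus terms with at most one $s$-derivative. The tangential part of the first equation in \eqref{eq:system} and the equations for $\Delta_gV$ and $\Delta_g\psi$ thus take the form
\[
\partial_s^2w=\mathcal F(w,\partial_sw,\partial_xw,\partial_x^2w),\qquad w=(h_s,V,\psi),
\]
with the same $\mathcal F$ for both systems. As $E^\top=0$, we may take $\psi=0$ on $P_i$. Then $w=(h,u,0)$ and $\partial_sw=(0,N(V),uf)$ at $s=0$, and the equation determines all higher derivatives of $w$ there. The two solutions have the same Taylor series, which gives the germ of an isomorphism.

\emph{Global extension.} Let $U\subset\inte M_1$ be a convex normal neighborhood, and let $\Theta$ be the germ at some $p\in U$ of an isomorphism into $\inte M_2$. We claim that
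\begin{equation}\label{eq:extension}
\exp_{\Theta(p)}\circ\, d\Theta_p\circ\exp_p^{-1}
\end{equation}
maps all of $U$ into $\inte M_2$. Let $\gamma_1$ be a geodesic of $U$ issuing from $p$, and $\gamma_2$ the corresponding geodesic of $M_2$. By analyticity, $V_2\circ\gamma_2=V_1\circ\gamma_1$ for as long as $\gamma_2$ stays in $\inte M_2$. Since $V_1>0$ on $U$, the geodesic $\gamma_2$ cannot reach $\partial M_2=V_2^{-1}(0)$, and completeness gives the claim. The map \eqref{eq:extension} is analytic and extends $\Theta$, so it is a local isomorphism on $U$.

Germs can therefore be continued along every path, and the monodromy theorem gives a local isomorphism $\inte M_1\to\inte M_2$. The inverse germ extends in the same way, and the two maps are mutually inverse by analyticity. Finally, an isometry of the interiors extends to their metric completions $M_i$. The extension is smooth, being given near a boundary point by \eqref{eq:extension} with $p$ on the inward normal geodesic.
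\end{proof}

\section{Area-minimizing surfaces}\label{sec:surfaces}

We use the notions of \cite[Section~3.1]{Far26}. Since $M$ is orientable, a surface is two-sided exactly when it is orientable.

\begin{definition}\label{def:lam}
A compact immersed surface $\Sigma\subset M$ of finite area is \emph{almost properly embedded} if $\Sigma\cap\partial M=\partial\Sigma$ and $\Sigma$ is smooth and embedded off a finite set $Z\subset\partial\Sigma$. This includes closed embedded surfaces in $\inte M$. A \emph{deformation} of $\Sigma$ is a smooth path of immersions $\Sigma\setminus Z\to M$, starting at the inclusion, each of which extends continuously to $\Sigma$ and fixes $\partial\Sigma$ pointwise.

A two-sided $\Sigma$ is \emph{locally area-minimizing} if no deformation which stays sufficiently $C^1$-close to the inclusion ends at a surface of smaller area. Here closeness is measured in a fixed finite atlas around $\Sigma$, and area is counted with multiplicity. For a closed one-sided $\Sigma$, the condition is imposed on its preimage in the double cover of $M$ defined by intersection with $\Sigma$ modulo $2$.
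\end{definition}

All computations take place on the smooth surface $\Sigma^\circ=\Sigma\setminus\partial\Sigma$. Stability refers to variations with compact support in $\Sigma^\circ$, so a two-sided locally area-minimizing surface is minimal and stable. For $\varepsilon>0$ the set $\{u\ge\varepsilon\}$ is compact in $\Sigma^\circ$, and the area of its complement tends to zero with $\varepsilon$. Consequently, for a vector field $Y$ on $\Sigma^\circ$,
\begin{equation}\label{eq:div}
\int_{\Sigma}\dv Y=0\qquad\text{if $|Y|/u$ and $\dv Y$ are bounded.}
\end{equation}
Indeed, for the cutoff $\eta=\min\{1,(u/\varepsilon-1)_+\}$, the function $\langle Y,\nabla\eta\rangle$ is bounded uniformly in $\varepsilon$ and vanishes where $u>2\varepsilon$. So $\int\eta\dv Y\to0$ as $\varepsilon\to0$.

\begin{lemma}\label{lem:stable}
If $\Sigma$ is as in Theorem~\ref{thm:C}, then $W\equiv0$ on $\Sigma^\circ$.
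\end{lemma}

\begin{proof}
Test stability with the Lipschitz function $\zeta=(u-\varepsilon)_+$. By Lemma~\ref{lem:basic}(i),
\[
\int\bigl(|A|^2+\Ric(N,N)\bigr)\zeta^2\le\int|\nabla\zeta|^2=-\int\zeta\,\Delta_hu=\int\bigl(\Ric(N,N)-2|E^\top|^2\bigr)u\zeta .
\]
Since $u\zeta=\zeta^2+\varepsilon\zeta$, we get $\int W\zeta^2\le\varepsilon\int\Ric(N,N)\zeta\le C\varepsilon|\Sigma|$. Let $\varepsilon\to0$.
\end{proof}

\section{Standard models}\label{sec:models}

For $\Lambda>0$, let $\Sph^3\subset\R^4$ be the sphere of curvature $\Lambda/3$ and $\ell\neq0$ a linear function. The \emph{de Sitter system} is $\Sph^3\cap\{\ell\ge0\}$ with $V=\ell$ and $E=0$.

For $\Lambda,E_0\in\R$, put $K=\Lambda+E_0^2$ and $\mu=E_0^2-\Lambda$. Let $(S,h)$ be a complete orientable surface of constant curvature $K$, let $a$ solve $a''=\mu a$, and let $I$ be the closure of a maximal interval on which $a>0$. Then
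\begin{equation}\label{eq:product}
\bigl(I\times S,\ ds^2+h,\ a(s),\ E_0\partial_s\bigr)
\end{equation}
is an electrostatic system, because $\Ric=Kh$ and $\Hess a=\mu a\,ds^2$. Its scalar curvature is $2K$. Up to a positive factor and an isometry of $\R$, there are six choices of $a$. For closed $S$ we label them as in \cite[Tables~1 and~2]{Far26}:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cllcc}
\hline
\mu & a(s) & I & K>0\ \ (S=\Sph^2) & K\le0\\
\hline
>0 & \cosh(\sqrt\mu\,s) & \R & \text{(i)} & \text{(i$'$)}\\
>0 & \sinh(\sqrt\mu\,s) & [0,\infty) & \text{(ii)} & \text{(ii$'$)}\\
>0 & e^{\sqrt\mu\,s} & \R & \text{(iii)} & \text{(iii$'$)}\\
0 & 1 & \R & \text{(iv)} & \text{(iv$'$)}\\
0 & s & [0,\infty) & \text{(vi)} & \text{(vi$'$)}\\
<0 & \cos(\sqrt{-\mu}\,s) & \{\sqrt{-\mu}\,|s|\le\pi/2\} & \text{(vii)} & \text{none}\\
\hline
\end{array}
\]
If $K\le0$, then $\mu=2E_0^2-K\ge0$, and $\mu=0$ only when $E_0=\Lambda=0$ and $S$ is a flat torus $T^2$. The remaining models are quotients.
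\begin{itemize}
\item Model (v) is the quotient of (iv) by $(s,x)\mapsto(s+b,\rho x)$, with $b>0$ and $\rho\in SO(3)$.
\item The family (iv$'$) also comprises the quotients of $\R\times T^2$ by discrete, freely acting groups of orientation-preserving product isometries.
\item Models (viii) and (viii$'$) are the quotients of (vii) and (i$'$), with $E_0=0$, by $(s,x)\mapsto(-s,\iota x)$. Here $\iota$ is an orientation-reversing isometric involution of $S$ without fixed points. On $\Sph^2$ it is the antipodal map, the only involution in $O(3)$ without the eigenvalue $1$.
\end{itemize}

\section{The fourth variation of area}\label{sec:fourth}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemmas~\ref{lem:stable} and~\ref{lem:basic}, $\Sigma^\circ$ is totally geodesic, $E=fN$ along it, and $N(V)=c$ is constant. Quantities on $\Sigma_t$ are pulled back to $\Sigma^\circ$ by $F_t$.

\emph{Step 1: the competitors.} Extend $g$, $V$ and $E$ smoothly past $\partial M$. The unit vectors $\xi$ based in a compact neighborhood of $\Sigma$ form a compact set, on which $(t,\xi)\mapsto\exp(tV\xi)$ is smooth for small $|t|$. We obtain $F$ by composing this map with $N$, which is parallel along the totally geodesic surface $\Sigma^\circ$. Hence each covariant derivative of $F$ in $(t,x)$ is bounded. In particular, $F_t$ is an immersion $O(t)$-close to the inclusion in $C^1$, the expansions below are uniform on $\Sigma^\circ$, we may differentiate under the integral sign, and \eqref{eq:div} holds also for the metrics $F_t^*g$.

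Split the velocity into normal and tangential parts, $\partial_tF=\varphi N_t+T$. It has length $u$ and makes an angle $O(t)$ with the normal $N_t$ of $\Sigma_t$. Together with Taylor's formula for $V$ along a geodesic of length $|t|u$, this gives
\begin{equation}\label{eq:speed}
|T|\le u,\qquad \varphi=u\bigl(1+O(t^2)\bigr),\qquad V=u\bigl(1+ct+O(t^2)\bigr).
\end{equation}
So $V$ stays positive, and $F_t(\Sigma^\circ)\subset\inte M$. As $F_t$ moves $x$ by at most $|t|u(x)$, it extends continuously to $\Sigma$ and fixes $\partial\Sigma$. Thus $(F_{\tau t})_{0\le\tau\le1}$ is a deformation in the sense of Definition~\ref{def:lam}.

\emph{Step 2: first-order changes.} At $t=0$ the velocity is $uN$ and $A=0$. The variation formula for the second fundamental form, with \eqref{eq:gauss}, and Cartan's formula for the closed form $VE^\flat$ give
\begin{equation}\label{eq:first}
\partial_t|_{0}\,A=-\Hess_hu-uR_N=-B,\qquad \partial_t|_{0}\,F_t^*(VE^\flat)=d(u^2f).
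\end{equation}
The tensor $B$ is trace-free, and $F_t^*(VE^\flat)$ has norm $V|E^\top|$ and vanishes at $t=0$. Writing $D$ for the integral in \eqref{eq:fourth} and using \eqref{eq:speed}, we obtain
\begin{equation}\label{eq:HW}
H=O(t^2),\qquad \int_{\Sigma_t}\varphi VW=Dt^2+O(t^3).
\end{equation}

\emph{Step 3: two functionals.} Let $\cA(t)=|\Sigma_t|$ and $\cM(t)=\int_{\Sigma_t}VH$. The area element $d\sigma$, the mean curvature and the potential vary by
\[
\partial_t\,d\sigma=(\varphi H+\dv T)\,d\sigma,\qquad \partial_tH=-L\varphi+T(H),\qquad \partial_tV=\varphi N_t(V)+T(V).
\]
By \eqref{eq:speed}, we may apply \eqref{eq:div} to the fields $T$, $VHT$ and $V\nabla\varphi-\varphi\nabla V$ on $\Sigma_t$. The last one gives $\int VL\varphi=\int\varphi LV$, and Lemma~\ref{lem:basic}(i) then yields
\[
\cA'=\int_{\Sigma_t}\varphi H,\qquad \cM'=\int_{\Sigma_t}\varphi\bigl(-VW+2H\,N_t(V)+VH^2\bigr).
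\]
Now $V=(1+ct)\varphi+O(t^2)$ and $N_t(V)=c+O(t)$. With \eqref{eq:HW}, we get
\[
\cM=(1+ct)\cA'+O(t^4),\qquad \cM'=-Dt^2+2c\,\cA'+O(t^3).
\]
Since $\cA'=O(t^2)$ and $\cM(0)=0$, the second relation gives $\cM=O(t^3)$, and then the first gives $\cA'=O(t^3)$. Using each relation once more, we find $\cM=-\frac13Dt^3+O(t^4)$ and $\cA'=-\frac13Dt^3+O(t^4)$. Integration gives \eqref{eq:fourth}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:proofs}

\begin{proposition}\label{prop:data}
Let $\Sigma$ be connected, two-sided, almost properly embedded and locally area-minimizing. Then $W\equiv0$, $N(V)$ is a constant $c$, and:
\begin{enumerate}
\item[(a)] if $\partial\Sigma\ne\emptyset$, then $f=0$, $K=\Lambda/3>0$ and $\Hess_hu=-Kuh$;
\item[(b)] if $\partial\Sigma=\emptyset$, then $u$ and $f$ are constant and $K=\Lambda+f^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
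The first two assertions follow from Lemmas~\ref{lem:stable} and~\ref{lem:basic}(ii). By Step~1 above, $|\Sigma_t|\ge|\Sigma|$ for small $t$. Hence \eqref{eq:fourth} shows that $B=0$ and that $u^2f$ is a constant $q$.

(a) The functions $f$ and $K$ are bounded, the latter being a sectional curvature of $g$ on a compact set, while $u\to0$ at $\partial\Sigma$. So $q=0$, $f=0$ and, by \eqref{eq:gauss}, $\Delta_hu=(K-\Lambda)u$. Since $\dv\Hess_hu=d\Delta_hu+K\,du$,
\[
0=u^2\dv B=u^2\bigl(d\Delta_hu+2K\,du\bigr)=d\bigl(u^3(K-\Lambda/3)\bigr).
\]
The constant $u^3(K-\Lambda/3)$ vanishes for the same reason as $q$. Thus $K=\Lambda/3$, $\Delta_hu=-2Ku$ and $\Hess_hu=-Kuh$. The function $u$ is non-constant and has an interior maximum, so it is not subharmonic, and $K>0$.

(b) The Kazdan--Warner identity \cite{KW74}, in the form of Bourguignon and Ezin \cite{BE87}, states that $\int X(K)=0$ for every conformal vector field $X$ on a closed Riemannian surface. As $B=0$, it applies to $X=\nabla u$. By \eqref{eq:gauss}, $K=u^{-1}\Delta_hu+\Lambda+q^2u^{-4}$, so
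\[
0=\int_\Sigma K\,\Delta_hu=\int_\Sigma\Bigl(\frac{(\Delta_hu)^2}{u}+\frac{4q^2|\nabla u|^2}{u^5}\Bigr).
\]
Hence $u$ is constant, so is $f=q/u^2$, and $K=\Lambda+f^2$.
\end{proof}

Let $\tilde M$ be the universal covering of $M$, with the pulled back data, and let $\Gamma$ be its deck group. Then $\tilde M$ is an electrostatic system, on which $\Gamma$ acts freely and properly discontinuously by orientation-preserving isomorphisms.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:data}(a), a small disk in $\Sigma^\circ$ is isometric to a disk in the equator $\{x_4=0\}$ of the sphere $\Sph^3$ of curvature $\Lambda/3$. A solution of $\Hess_hu=-Kuh$ is determined by its value and gradient at a point, so $u$ is a linear function of $x_1,x_2,x_3$ on this disk. The disk then has the same Cauchy data in $M$ as in the de Sitter system with $\ell=u+cx_4$. We lift it to $\tilde M$, and Proposition~\ref{prop:cauchy} shows that $\tilde M$ is the de Sitter system. Every element of $\Gamma$ fixes the unique maximum point of $V$, so $\Gamma$ is trivial.

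Finally, $\Sigma^\circ$ is connected and totally geodesic, so it lies in a great sphere. It is open and closed in the half of that sphere contained in $\inte M$, and hence equal to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Step 1: the universal covering.} Apply Proposition~\ref{prop:data}(b) to a component of $\Sigma$, or of its two-sided preimage in the double cover, and discard the other components of $\Sigma$. Put $E_0=f$, and let $a$ solve $a''=\mu a$ with $a(0)=u$ and $a'(0)=c$. Let $\tilde S$ be the complete simply connected surface of curvature $K=\Lambda+E_0^2$. Locally, our surface has the Cauchy data of the slice $P=\{0\}\times\tilde S$ of the product \eqref{eq:product}. By Proposition~\ref{prop:cauchy}, $\tilde M=I\times\tilde S$, and the preimage of $\Sigma$ contains an open subset of $P$. The components of this preimage are complete and totally geodesic, so $P$ is one of them. Moreover $R_g=2K\ge2\Lambda$, so the two cases of the theorem are $K>0$ and $K\le0$.

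\emph{Step 2: deck transformations.} Let $\gamma\in\Gamma$. As $\Sigma$ is embedded, $\gamma P$ equals $P$ or is disjoint from it. So $s$ does not change sign on $\gamma P$. Being affine along the complete geodesics of $\gamma P$, it is constant there. The parallel field $\gamma_*\partial_s$ therefore equals $\pm\partial_s$ along $\gamma P$, hence everywhere, and $\gamma$ is the product of an isometry of $I$ and an isometry of $\tilde S$.

Let $\Gamma_0$ be the kernel of the action of $\Gamma$ on $I$. It has index at most two in the stabilizer of $P$, so $S=P/\Gamma_0$ covers $\Sigma$ at most twice and is closed. It is orientable because $\Gamma_0$ preserves $\partial_s$ and the orientation. Thus $M=(I\times S)/G$, where $G=\Gamma/\Gamma_0$ acts faithfully on $I$ and preserves $a$ and $E_0\partial_s$. This action is discrete because $S$ is compact.

\emph{Step 3: the list.} Normalize $s$ and $a$ as in the table of Section~\ref{sec:models}. If $G$ is trivial, $M$ appears in that table, so assume that it is not.

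Suppose that $a$ is not constant. The only non-trivial symmetry of such a function in the table is $s\mapsto-s$, for $\cos$ and $\cosh$, and it forces $E_0=0$ and $K=-\mu$. Hence $G$ is generated by an involution $(s,x)\mapsto(-s,\iota x)$. As it acts freely and preserves the orientation, $\iota$ has no fixed point and reverses the orientation of $S$. This is (viii) or (viii$'$).

Suppose that $a$ is constant, so that $\mu=0$ and $K=2E_0^2$. If $E_0=0$, we obtain (iv$'$). If $E_0\neq0$, then $S=\Sph^2$ and $G$ acts on $\R$ by translations. It is then generated by one map $(s,x)\mapsto(s+b,\rho x)$ with $b>0$ and $\rho\in SO(3)$, which is (v).
\end{proof}

\section{Final remarks}\label{sec:final}

\emph{Stability is not enough.} Consider the Nariai system $[-\frac\pi2,\frac\pi2]\times\Sph^2$, with $\Lambda=1$, $V=\cos s$ and $E=0$. The annulus over a great circle is totally geodesic, and it is stable because $u=\cos s$ is a positive Jacobi field on its interior. So Theorem~\ref{thm:A} fails for surfaces which are only stable. Here one computes directly
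\[
|\Sigma_t|=2\pi\int_{-\pi/2}^{\pi/2}\cos(t\cos s)\sqrt{1+t^2\sin^2s}\;ds=2\pi^2-\frac{\pi^2}{8}\,t^4+O(t^6),
\]
in agreement with \eqref{eq:fourth}, since $|B|^2=2\cos^2s$.

\emph{Constant area along the flow.} In \cite[Remark~1.2]{Far26}, the two theorems are also stated for minimal surfaces whose area is constant along the normal flow with speed $V$ on one side. Our argument covers this variant. Along such a flow, Lemma~\ref{lem:basic}(i) gives $\partial_t(H/V)=-W$. Thus $H\le0$, and constant area forces $H=0$ and $W=0$ for all small $t\ge0$. The formulas \eqref{eq:first} depend only on the initial velocity $uN$, so $B=0$ and $u^2f$ is constant. Together with $W\equiv0$, this is all that Section~\ref{sec:proofs} takes from the minimizing property.

\end{document}
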